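# Continuous-variable quantum digital signatures at the rate-loss limit

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum digital signatures (QDSs) protect classical documents against forgery and repudiation without computational assumptions. Continuous-variable (CV) QDS can withstand coherent attacks, but the number of signatures that a lossy channel can support has not been determined. Here we give a CV protocol together with a matching upper bound. The protocol has a closed-form finite-size security proof against coherent attacks. On a pure-loss channel of transmittance $\eta$, its rate approaches $-\log_2(1-\eta)/b$ signatures per pulse, where $b=\lfloor\log_2(1/\epsilon)\rfloor+1$ and $\epsilon$ is the forging probability. The rate does not depend on the document length. We prove that it is optimal, up to the rounding in $b$, in a class that contains all one-time universal hashing protocols. Outside this class, less than a further factor of two can be gained, even with quantum memories. For a megabit document and $\epsilon=10^{-10}$, a signature consumes 34 secret bits per link, against more than 100 for one-time universal hashing. At the 25 km benchmark of the earlier coherent-attack CV protocol, our formula gives at least 37 times its rate.

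## I. INTRODUCTION

A quantum digital signature lets a signer send a document that a recipient can verify and pass on, with information-theoretic security. The first scheme [1] signed single bits and needed quantum memories and secure quantum channels. Both requirements were later removed [2]. One-time universal hashing (OTUH) then made it possible to sign long documents with short keys [3,4].

CV implementations are attractive because they use standard coherent receivers. Early analyses treated collective attacks [5]. Zhang *et al.* [6] addressed coherent attacks by combining OTUH with the binary-modulated key distribution of Matsuura *et al.* [7]. For a megabit document at 25 km, they report a signature length of $2.69\times10^3$ bits. CV key distribution against coherent attacks has also advanced on its own. There are finite-size proofs for binary modulation with reverse reconciliation [8], for general discrete modulation [9], for Gaussian modulation with heterodyne detection [10], and for squeezed states at moderate loss [11]. Any of these keys can be used with OTUH.

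The cost of signing has changed less. OTUH consumes $3n_h$ key bits per link with Toeplitz hashing, or $2n_h$ with division hashing [4]. Here $n_h\approx\log(m/\epsilon)$ for an $m$-bit document, and logarithms are to base 2. The recent composable protocol of Ref. [12] also consumes $3n_h$ bits. The multiparty scheme of Ref. [13] matches the best earlier protocol in its three-party benchmark. That work also shows that OTUH cannot reuse its hash function, because verification reveals the function to the potential forger.

To our knowledge, no upper bound on the QDS rate of a lossy channel has been established. Bounds on secret-key rates [14,15] do not directly supply one, since a signature protocol need not produce a secret key.

In this paper, we obtain three results.

1. We prove a closed-form key length against coherent attacks for Gaussian-modulated coherent or squeezed states, with the key taken from homodyne data. The proof needs no photon-number cutoff, de Finetti reduction or numerical optimization. With squeezed states, the key rate approaches the repeaterless capacity $-\log(1-\eta)$ [15].
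2. We give a messaging stage in the OTUH communication model that consumes about $\log(1/\epsilon)$ bits per signature.
3. We prove upper bounds on the signature rate, which show that the combination is optimal in the sense stated in the abstract.

The optical schemes are the standard ones [16]. The messaging stage is elementary: it uses Wegman–Carter key recycling [17] with one tag per recipient, as is common in distributed computing [18]. The main technical contributions are the first and third results.

Section II describes the protocol. Section III proves its security and states the upper bounds. Section IV evaluates and compares the rates, and Sec. V discusses the limitations.

## II. PROTOCOL DESCRIPTION

We use the three-party setting of Ref. [6]. Alice signs, Bob receives, and Charlie verifies the forwarded document. At most one of them is dishonest. Alice has an insecure quantum channel to each recipient. Authenticated classical channels are available for key distribution and between Bob and Charlie.

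### A. Protocol overview

**Distribution stage.** Alice establishes an independent key with each recipient. Heterodyne rounds test the channel, and homodyne rounds supply the key.

**Messaging stage.** Alice attaches one tag for each recipient. The recipients check their own tags and exchange the verdicts. They never exchange keys, so the hash functions can be reused.

### B. Distribution stage

We describe the Alice–Charlie link. The other link is identical. The quadrature of a mode $\hat a$ is $x_a=\hat a+\hat a^\dagger$, with vacuum variance 1. Fix a nominal transmittance $0<\eta<1$ and a mean photon number $\mu>0$, and put

$$
g=\sqrt{\frac{\eta\mu}{1+\mu}},\qquad G=\frac1{1-g^2}. \tag{1}
$$

Security will not depend on the actual channel having transmittance $\eta$. We write $\kappa=1$ for the coherent-state version and $\kappa=0$ for the squeezed-state version.

#### 1. Test functions

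The protocol uses $n$ signal rounds and $k$ test rounds. Its other parameters are a failure probability $\epsilon_0$, a bin width $\Delta$, a detector range $x_{\max}$, and two thresholds $z_0\ge0$ and $\varrho$. Define

$$
\gamma=\sqrt{\frac{\ln(2/\epsilon_0^2)}{2k}},\qquad
s=\sqrt{\frac{2\ln(1/\epsilon_0)}{n}},
$$

$$
\nu=z_0+\Big(4G+1+\frac kn\Big)\gamma,\qquad
\theta=G\Big[\Big(\varrho-\frac\Delta2-\kappa gs\Big)^2-\kappa g^2\Big]. \tag{2}
$$

We require $\nu\le1/2$, $\Delta\le\sqrt{2\pi G}$ and $\varrho\ge\Delta/2+\kappa gs$.

**Definition 1.** The test function is $Z(\omega)=2G(1-2e^{-|\omega|^2})$ for $\omega\in\mathbb C$. With $M=\lfloor\nu n\rfloor$, the trimmed norm of $r\in\mathbb R^n$ is

$$
\tau(r)=n^{-1/2}\min_{|S|\le M}\|r_{S^c}\|,
$$

where $r_{S^c}$ denotes $r$ with the entries in $S$ deleted.

The function $2e^{-|\omega|^2}$ belongs to the family used for fidelity tests in Refs. [6,7]. Note that changing every entry of $r$ by at most $\Delta/2$ changes $\tau(r)$ by at most $\Delta/2$.

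#### 2. Steps of key distribution

1. *Preparation.* In each of $N$ rounds, Alice privately chooses the label "test" with probability $p$, and "signal" otherwise.
   - In a test round, or if $\kappa=1$, she draws a circular complex Gaussian $\alpha$ with $\mathbb E|\alpha|^2=1+\mu$. She sends the coherent state of amplitude $\alpha\sqrt{\mu/(1+\mu)}$ and records $X=2\,\mathrm{Re}\,\alpha$.
   - In a signal round with $\kappa=0$, she draws a centered real Gaussian $X$ of variance $2\mu+1$. She sends the $x$-squeezed vacuum of variance $1/(2\mu+1)$, displaced in $x$ by $2X\sqrt{\mu(\mu+1)}/(2\mu+1)$.
2. *Measurement.* Charlie chooses his labels independently in the same way. In a test round he heterodynes and obtains $\beta$. In a signal round he measures $x_c$.
3. *Sifting.* After all measurements, they announce their labels. They select uniformly $n$ rounds that both labeled "signal" and $k$ that both labeled "test", and abort if there are too few. For $\kappa=1$, Alice needs no labels, and Charlie simply tests a secret, uniformly random set of $k$ out of $N=n+k$ rounds.
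4. *Parameter estimation.* They abort if the average of $Z(\beta-g\alpha)$ over the test rounds exceeds $z_0$.
5. *Error correction.* Charlie rounds his signal outcomes to the nearest multiples of $\Delta$, obtaining a vector $Y$. He aborts if some $|Y_i|>x_{\max}$. He sends an $L$-bit syndrome, from which Alice computes an estimate $\tilde Y$. They compare universal hashes of $Y$ and $\tilde Y$ of length $\lceil\log(1/\epsilon_0)\rceil$ and abort if these differ.
6. *Noise check.* Alice aborts if $\tau(\tilde Y-gX)<\varrho$.
7. *Privacy amplification.* They apply a random two-universal hash function with output length

$$
K=\left\lfloor n\Big[(1-\nu)\log\frac{\sqrt{2\pi G}}{\Delta}+\frac\theta2\log e-h(\nu)\Big]-L-3\log\frac1{\epsilon_0}-1\right\rfloor, \tag{3}
$$

where $h$ is the binary entropy.

Step 6 rejects data with too *little* noise. This matters because the secrecy of the key comes from vacuum noise. The test data announced in step 4 may be rounded: $Z$ is Lipschitz, so the rounding error can be absorbed into $z_0$.

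### C. Messaging stage

#### 1. AXU hash function

**Definition 2.** Fix $f\ge b$. Write an $m$-bit document as $D=(D_0,\dots,D_{\lceil m/f\rceil-1})$ with $D_i\in\mathrm{GF}(2^f)$. For a key $(a_1,a_2)\in\mathrm{GF}(2^f)^2$, let $\mathsf H(D)$ be the first $b$ bits of $a_2\sum_iD_ia_1^i$.

This standard family is almost XOR universal (AXU). For $D\ne D'$, the two polynomials agree at fewer than $m/f$ values of $a_1$. At any other value, their difference times $a_2$ is uniform. Hence, for every $b$-bit string $y$,

$$
\Pr[\mathsf H(D)\oplus\mathsf H(D')=y]\le\epsilon_{\mathsf H}:=2^{-b}+(m/f)2^{-f}. \tag{4}
$$

#### 2. Steps of messaging

The key shared with Bob is divided into one hash key, defining $\mathsf H_B$, and $b$-bit pads $P_{B,1},\dots,P_{B,\ell}$. The key shared with Charlie is divided in the same way. The number of signatures and the rate per pulse on each link are

$$
\ell=\left\lfloor\frac{K-2f}{b}\right\rfloor,\qquad R=\frac\ell N. \tag{5}
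$$

(i) *Signing of Alice.* Alice takes the next unused index $j$ and sends Bob the packet

$$
\big(j,\ D,\ \mathsf H_B(D)\oplus P_{B,j},\ \mathsf H_C(D)\oplus P_{C,j}\big).
$$

(ii) *Verification of Bob.* Bob sets $o_B=1$ if the first tag is correct, and $o_B=0$ otherwise. He sends the packet and $o_B$ to Charlie.

(iii) *Verification of Charlie.* Charlie computes $o_C$ from the second tag in the same way and returns it. Each recipient accepts $(j,D)$ exactly when $o_B=o_C=1$.

## III. SECURITY ANALYSIS

### A. Security of the continuous-variable method

Let $\rho$ be the subnormalized state of the two keys and the adversary Eve when the protocol does not abort. Eve includes the other recipient. Let $\mathcal I$ be the channel that replaces both keys by the same fresh uniform string. The key is $\epsilon_{\rm key}$-secure if

$$
\mathrm{dist}(\rho):=\tfrac12\|\rho-\mathcal I(\rho)\|_1\le\epsilon_{\rm key}.
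$$

Since $\mathcal I$ contracts the trace norm,

$$
\mathrm{dist}(\rho)\le\mathrm{dist}(\rho')+\|\rho-\rho'\|_1. \tag{6}
$$

**Theorem 1.** For every coherent attack, the key of length (3) is $5\epsilon_0$-secure.

The proof occupies the next three subsections. The idea is that the test certifies vacuum in a mode shared between Alice and Charlie.

#### 1. Entanglement-based description

Both preparations result from measuring one mode $\hat a$ of a two-mode squeezed vacuum with mean photon number $\mu$ per mode. Heterodyne detection with outcome $\alpha^*$ gives the coherent states. Homodyne detection gives the squeezed states. In a signal round, therefore,

$$
X=x_a+\kappa x_0,
$$

where $x_0$ is an independent standard normal variable.

We postpone the labels and all measurements until after Eve's attack, and give Eve a purification of the selected rounds. In each round let $\hat c$ be Charlie's mode, and define

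$$
\hat v=\sqrt G(\hat c-g\hat a^\dagger),\qquad
\hat u=\sqrt G(\hat a-g\hat c^\dagger).
$$

These operators satisfy the commutation relations of two independent modes. Their quadratures obey

$$
x_c=\sqrt G(x_v+gx_u),\qquad
r:=x_c-gX=\frac{x_v}{\sqrt G}-\kappa gx_0. \tag{7}
$$

**Lemma 1.** The measurement of $Z(\beta-g\alpha)$ acts only on $\hat v$ and is diagonal in its Fock basis. Given $i$ photons in $\hat v$, its mean is $2G[1-(1-\frac1{2G})^i]$. This is $0$ for $i=0$ and at least $1$ for $i\ge1$.

The proof is in Appendix A.

#### 2. Upper bound on the number of excited modes

We follow the quantum sampling method of Bouman and Fehr [19]. Call a round *excited* if its mode $\hat v$ is not in the vacuum. Consider the event that the test passes while more than $M$ signal rounds are found excited.

By Lemma 1, the probability of this event is unchanged if we first count the photons in all $n+k$ modes $\hat v$. The division into signal and test rounds is uniform and independent of these counts. We apply Hoeffding's inequalities [20] twice.

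- By sampling without replacement, the excited fraction of the signal rounds exceeds that of the test rounds by at most $(1+k/n)\gamma$, except with probability $\epsilon_0^2/2$.
- Given the counts, the test values are independent and lie in $[-2G,2G]$. So the excited fraction of the test rounds exceeds their average test value by at most $4G\gamma$, except with probability $\epsilon_0^2/2$.

By Eq. (2), the event has probability at most $\epsilon_0^2$.

Now dilate the test to a projective measurement and give the tested modes and ancillas to Eve. Let $|\Psi\rangle$ be the global vector projected onto passing the test. Let $|\Phi\rangle$ be its further projection onto at most $M$ excited signal rounds. Averaged over the labels, $\|\Psi-\Phi\|^2\le\epsilon_0^2$. The corresponding density operators then differ by at most $2\epsilon_0$ in trace norm. By Eq. (6), replacing $\Psi$ by $\Phi$ costs at most $2\epsilon_0$.

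#### 3. Upper bound on the guessing probability

From now on, $x_v$, $x_u$, $x_0$ and $r$ are vectors over the signal rounds. Let $\mathcal G$ be the event $\tau(x_v)^2\ge\theta$.

Fix an $x_v$ outside $\mathcal G$, and let $S$ attain the minimum in $\tau(x_v)$. By Eq. (7), $\|r_{S^c}\|$ is a $\kappa g$-Lipschitz function of $x_0$. Its mean is less than

$$
\sqrt{n(\theta/G+\kappa g^2)}=\sqrt n\,(\varrho-\Delta/2-\kappa gs).
$$

Gaussian concentration [20] gives $\Pr[\tau(r)\ge\varrho-\Delta/2]\le e^{-ns^2/2}=\epsilon_0$. On the other hand, passing step 6 with $\tilde Y=Y$ implies $\tau(r)\ge\varrho-\Delta/2$. Passing step 5 with $\tilde Y\ne Y$ has probability at most $\epsilon_0$. At a further cost of $2\epsilon_0$, we may therefore restrict to the event that $\tilde Y=Y$ and $\mathcal G$ holds.

Write $|\Phi\rangle=\sum_{|S|\le M}|\Phi_S\rangle$, where $S$ is the exact set of excited rounds. These terms are orthogonal, and there are at most $2^{nh(\nu)}$ of them. For any positive operator $O$, the Cauchy–Schwarz inequality gives

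$$
\langle\Phi|O|\Phi\rangle\le2^{nh(\nu)}\sum_S\langle\Phi_S|O|\Phi_S\rangle. \tag{8}
$$

Let $O$ describe the event that $\mathcal G$ holds and Eve guesses $Y$ before error correction. In the state $\Phi_S$, the entries of $x_v$ outside $S$ are independent standard normal variables. They are also independent of $x_u$, of the entries in $S$, and of Eve's guess. Condition on these last three.

By Eq. (7), a correct guess confines $(x_v)_{S^c}$ to a cube of side $\Delta/\sqrt G$. On $\mathcal G$, its density is at most $(2\pi)^{-(n-|S|)/2}e^{-n\theta/2}$. Using $|S|\le\nu n$ and Eq. (8), we obtain

$$
P_{\rm guess}\le2^{nh(\nu)}\Big(\frac{\Delta}{\sqrt{2\pi G}}\Big)^{(1-\nu)n}e^{-n\theta/2}.
$$

Step 5 increases this to some $P'_{\rm guess}\le2^{L+1}P_{\rm guess}/\epsilon_0$, because Eve could have guessed the disclosed bits. The leftover hash lemma bounds the remaining distance by $\frac12(2^KP'_{\rm guess})^{1/2}$, also for infinite-dimensional side information [21]. By Eq. (3), this is at most $\epsilon_0/2$. The total is below $5\epsilon_0$. ∎

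### B. Security of QDS

**Theorem 2.** Suppose that the keys are $\epsilon_{\rm key}$-secure and that the Bob–Charlie channel is authentic.

(i) *Robustness.* If all parties are honest and the distributed keys agree, both recipients accept.

(ii) *Nonrepudiation.* Two honest recipients always reach the same decision.

(iii) *Unforgeability.* Let a dishonest recipient obtain up to $\ell$ signatures on adaptively chosen documents and submit $q$ packets of his own. The other recipient accepts a pair $(j,D)$ that Alice has not signed with probability at most $q\epsilon_{\mathsf H}+\epsilon_{\rm key}$.

*Proof.* Part (i) is immediate. For part (ii), both recipients hold the same packet and decide by the same bit $o_Bo_C$.

For part (iii), replace the honest recipient's key by an ideal key, at cost $\epsilon_{\rm key}$. Consider a modified experiment in which he approves exactly those triples of index, document and tag that Alice has already produced. The real and modified experiments agree until the first successful forgery.

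In the modified experiment, every tag is masked by its own pad. The forger's view is thus independent of the hash key and of the unused pads. A forgery for an unused index has the correct tag with probability $2^{-b}$. A forgery for a used index requires guessing $\mathsf H(D)\oplus\mathsf H(D')$ for $D\ne D'$, which Eq. (4) bounds by $\epsilon_{\mathsf H}$. A union bound over the $q$ packets completes the proof. ∎

As in Ref. [6], we quote the forging probability for one attempt. Any failure probability of the authenticated channels adds to these bounds.

### C. Limits on the signature rate

We now consider other protocols.

**Definition 3.** An $(N,\ell,\epsilon,\delta)$ protocol may use the following resources:

- $N$ adaptive uses of a pure-loss channel of transmittance $\eta$ between Alice and Charlie, in either direction, with any finite mean energy;
- a $K_0$-bit initial secret key between Alice and Charlie;
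- arbitrary quantum resources between Alice and Bob, and any classical key between Bob and Charlie;
- arbitrary local quantum operations, and authenticated public messages from countable alphabets.

Alice signs $\ell$ fixed distinct documents in order. For the $j$th document, Bob forwards a classical message $T_j$ from a finite set. Charlie then decides and may reply. In an honest run, he accepts each document with probability at least $1-\delta$. Before Alice has signed the $j$th document, Bob can make him accept it with probability at most $\epsilon$, even if Bob collects the light lost from the channel.

A later confirmation bit from Bob, as in OTUH, can be ignored, because a forger always confirms.

**Definition 4.** Such a protocol is *fresh* if two further conditions hold.

1. After distribution, classical data held by Alice and Bob determine $T_1,\dots,T_\ell$. Charlie holds classical verification keys $W_1,\dots,W_\ell$ from finite sets, and his $j$th decision is a function $\chi_j(T_j,W_j)\in\{0,1\}$.
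2. The forging bound of Definition 3 still holds if Bob is given the spent keys $W_1,\dots,W_{j-1}$.

Every secure OTUH protocol is fresh, with perfect or imperfect keys, because Charlie hands each spent key to Bob. Our protocol is also fresh. Take $W_j=(\mathsf H_C,P_{C,j})$ and observe that an unused pad is independent of the earlier keys. Freshness does not require error correction, nor that Alice knows $W_j$.

Let $d(x\|y)=x\log\frac xy+(1-x)\log\frac{1-x}{1-y}$. Then $d(1-\delta\|\epsilon)\to\log(1/\epsilon)$ as $\delta\to0$.

**Theorem 3.** Let $0<\epsilon<1-\delta$. Every $(N,\ell,\epsilon,\delta)$ protocol satisfies

$$
\ell\,d(1-\delta\|\epsilon)\le K_0+N\log\frac{1+\eta}{1-\eta}. \tag{9}
$$

Every fresh protocol satisfies

$$
\ell\,d(1-\delta\|\epsilon)\le K_0+N\log\frac1{1-\eta}. \tag{10}
$$

Appendices B and C contain the proofs. For $N=0$, these are bounds of the kind known in classical authentication theory [22]. The coefficients of $N$ are the key-rate bounds of Refs. [14] and [15]. The theorem shows that they also limit signatures, whether or not a key is distilled.

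## IV. RESULTS

### A. Signature rate

We use the channel model of Ref. [6]: loss $\eta$, followed by Gaussian displacements that add $\xi$ to each quadrature variance. Put $V=1/G+\kappa g^2+\xi$ and choose

$$
\begin{aligned}
z_0&=\frac{G\xi}2+4G\sqrt{\frac{\ln(1/\epsilon_0)}{2k}},\\
\varrho&=\sqrt V\Big[1-\sqrt2\,s-\Big(\sqrt\nu+\sqrt{2h(\nu)\ln2+s^2}\Big)^2\Big]^{1/2}-\frac\Delta2,\\
L&=\Big\lceil n\log\frac{\sqrt{2\pi e}\,[\sqrt V(1+s)+\Delta]}{\Delta}+\log\frac1{\epsilon_0}\Big\rceil.
\end{aligned} \tag{11}
$$

We assume that the bracket in $\varrho$ is positive. Appendix D shows that an honest link then produces equal keys, except with probability $7\epsilon_0$. Equations (2), (3), (5) and (11) give the finite-size signature rate explicitly.

**Theorem 4.** Fix $\eta$, $\epsilon$ and $m$. Consider fresh protocols that are secure against repudiation and have forging probability at most $\epsilon$ under coherent attacks. Let $R^*$ be the supremum of their asymptotic rates $\ell/N$ on pure-loss links, with $\delta\to0$ and $K_0=o(N)$. Then

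$$
\frac{-\log(1-\eta)}{\lfloor\log(1/\epsilon)\rfloor+1}\le R^*\le\frac{-\log(1-\eta)}{\log(1/\epsilon)}. \tag{12}
$$

Our squeezed-state protocol approaches the lower bound, and our coherent-state protocol approaches half of it. Without freshness, the rate is less than twice the upper bound.

*Proof.* The upper bound is Eq. (10). The last claim follows from Eq. (9) and $1+\eta<1/(1-\eta)$.

For the lower bound, take $\xi=0$ and $\epsilon_0=1/N$. Choose $p=N^{-1/4}$, $k=\lfloor\sqrt N/2\rfloor$ and $n=\lfloor N-3N^{3/4}\rfloor$, or $n=N-k$ if $\kappa=1$. As $N\to\infty$, sifting succeeds with probability tending to 1, while $\nu\to0$, $s\to0$ and $n/N\to1$. Next let $\Delta\to0$. Then $\theta\to G(V-\kappa g^2)=1$, and Eq. (3) gives

$$
\frac KN\to\frac12\log\frac GV=
\begin{cases}\log G,&\kappa=0,\\ \tfrac12\log G,&\kappa=1.\end{cases}
$$

As $\mu\to\infty$, we have $G\to1/(1-\eta)$.

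Finally, take $b=\lfloor\log(1/\epsilon)\rfloor+1$, so that $2^{-b}<\epsilon$. For a large enough fixed $f$ and all large $N$, we have $\epsilon_{\mathsf H}+5\epsilon_0\le\epsilon$. Theorems 1 and 2 and Eq. (5) complete the proof. ∎

At $\epsilon=10^{-10}$, the two sides of Eq. (12) differ by less than 2.4%.

### B. Comparison

All our numbers are substitutions into the formulas above, with $m=10^6$ and $\epsilon=10^{-10}$. No simulation was performed. We take $b=34$, $f=128$ and $\epsilon_0=10^{-12}$. The forging probability is then below $6.4\times10^{-11}$, and the two tags total 68 bits.

Table I compares key consumption. Toeplitz hashing requires $m2^{1-n_h}\le\epsilon$ [6,13], so $n_h=55$. Division hashing [4] uses one of at most $2^{n_h+3}/n_h$ irreducible polynomials. A forger can add a product of about $m/n_h$ of them to the document and succeed with probability about $m2^{-n_h-3}$. This forces $n_h\ge51$.

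**TABLE I.** Secret bits consumed per signature and per link.

| Scheme | Bits |
|---|---|
| OTUH with Toeplitz hashing [3] | 165 |
| OTUH with division hashing [4] | at least 102 |
| This work | 34, plus 256 once |
| Lower bound from Eq. (9), with $N=0$ and $\delta\to0$ | 33.2 |

Theorem 2 applies to any composably secure key. For long keys, the gain of a factor 3.0 to 4.8 over OTUH therefore holds at every distance and noise level at which a key can be made. In particular, it holds when both schemes use the recent key distribution results of Refs. [9,10].

Table II uses the benchmark of Ref. [6], namely $\eta=0.4$, $\xi=10^{-3}$ and $N=10^{11}$. That protocol obtains at most one raw bit per pulse and consumes $3\times2.69\times10^3$ raw bits per signature, which gives the first row. For our protocol we take $\mu=10$ and $\Delta=10^{-3}$, so that $G=11/7$.

- For coherent states, we choose $k=10^{10}$ and $n=9\times10^{10}$. Then $\nu\approx1.41\times10^{-3}$, $\theta\approx0.945$ and $K/n\approx0.2526$.
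- A reconciliation efficiency of 95% adds $0.05\times\frac12\log[1+2\eta\mu/(1+\xi)]\approx0.0792$ to $L/n$ in that case.
- For squeezed states, we choose $p=0.1$, $k=9.9\times10^8$ and $n=8\times10^{10}$. Then $\nu\approx2.76\times10^{-3}$, $\theta\approx0.938$ and $K/n\approx0.545$.

**TABLE II.** Signatures per pulse at 25 km.

| Scheme | Rate |
|---|---|
| Zhang *et al.* [6] | at most $1.24\times10^{-4}$ |
| Coherent states, 95% reconciliation efficiency | $4.59\times10^{-3}$ |
| Coherent states, $L$ from Eq. (11) | $6.69\times10^{-3}$ |
| Squeezed states, $L$ from Eq. (11) | $1.28\times10^{-2}$ |
| Upper bound in Eq. (12), for $\xi=0$ | $2.22\times10^{-2}$ |

## V. DISCUSSION

We have determined, up to the rounding of the tag length, how many signatures a fresh QDS protocol can obtain from a pure-loss channel. A CV protocol reaches this limit with security against coherent attacks. Several limitations remain.

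First, for protocols that are not fresh, Eq. (9) leaves a gap of less than a factor of two. We do not know whether such protocols can exceed Eq. (10). The bounds concern a direct link and do not cover repeaters or twin-field relays.

Second, Theorem 1 assumes exact Gaussian modulation and ideal quadrature measurements, whereas Ref. [6] needs only two signal states and omits privacy amplification. Approaching Eq. (12) requires strong squeezing and ideal reconciliation. The decoder in Appendix D is not efficient, although Theorem 1 holds for any code of the stated syndrome length. We have also not optimized the tolerance to excess noise. On long, noisy links, the keys of Refs. [9,10] may be a better input to our messaging stage.

Third, Bob must contact Charlie before accepting, as in OTUH. Following Refs. [3,4,6], we have not counted the key that authenticates the classical channels. Theorem 3 also applies when Bob decides alone, and it would be interesting to know whether its rates can be reached in that case.

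## APPENDIX A: DERIVATION OF THE TEST STATISTIC

We prove Lemma 1. Let $\Pi(d\omega)$ be the measurement that yields $\omega=\beta-g\alpha$, and let $\hat D$ denote displacement operators. Heterodyne detection gives antinormal ordering, so

$$
\int e^{\zeta\omega^*-\zeta^*\omega}\,\Pi(d\omega)
=e^{-(1+g^2)|\zeta|^2/2}\hat D_c(\zeta)\hat D_a(g\zeta^*)
=e^{-(1+g^2)|\zeta|^2/2}\hat D_v(\zeta/\sqrt G).
$$

Thus $\Pi$ acts only on $\hat v$ and is covariant under its phase rotations. The measurement of $|\omega|$ is invariant under these rotations, so it is diagonal in the Fock basis.

Now use

$$
e^{-|\omega|^2}=\int\frac{d^2\zeta}\pi\,e^{-|\zeta|^2+\zeta\omega^*-\zeta^*\omega},\qquad
\langle i|\hat D(\zeta)|i\rangle=e^{-|\zeta|^2/2}L_i(|\zeta|^2),
$$

where $L_i$ is a Laguerre polynomial. Since $g^2+1/G=1$,

$$
\mathbb E\big[2e^{-|\omega|^2}\,\big|\,i\big]=2\int_0^\infty e^{-2t}L_i(t/G)\,dt=\Big(1-\frac1{2G}\Big)^i.
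$$

This gives the stated mean of $Z$. ∎

## APPENDIX B: BOUND FOR GENERAL PROTOCOLS

We prove Eq. (9). Regard Alice and an honestly acting Bob as one laboratory $A$, and let $C$ be Charlie's laboratory. Purify all local operations inside these laboratories. Represent the initial Alice–Charlie key by a maximally entangled state. Let $F$ contain all messages between $A$ and $C$, together with any Bob–Charlie key. A forging Bob holds $F$ and the lost light.

### 1. The entropy available for signing

This step follows the squashing argument of Ref. [14]. Split the lost light on balanced beam splitters into $E_1$ and $E_2$. Given $F$, the state of $ACE_1E_2$ is pure and symmetric under $E_1\leftrightarrow E_2$. Therefore

$$
Q:=H(C|E_1F)=H(A|E_1F).
$$

Weak monotonicity gives $2Q=H(C|E_1F)+H(C|E_2F)\ge0$. The entropies involved are finite. Indeed, every pulse has finite energy, and classical messages do not increase $H(C|F)=H(AE_1E_2|F)$.

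Initially $Q=K_0$. It then changes as follows.

- A message $T$ from $A$ decreases $Q$ by $I(T;C|E_1F)$.
- A message from $C$ cannot increase $Q$, by its second expression.
- A pulse from $A$ adds modes $c$ to $C$ and $e_1$ to $E_1$. By strong subadditivity, $Q$ increases by at most $H(c|e_1)$. The second expression for $Q$ gives the same bound for a pulse in the other direction.

For every finite-energy input, $H(c|e_1)\le\log\frac{1+\eta}{1-\eta}$ [14]. Hence

$$
\sum_{j=1}^\ell I(T_j;C|E_1F)\le K_0+N\log\frac{1+\eta}{1-\eta}, \tag{B1}
$$

where the $j$th term uses the systems as they are just before $T_j$ is delivered.

### 2. The cost of one signature

We use the following recovery theorem [23]. For every finite-dimensional state $\rho_{TCE}$, there is a channel $\mathcal R:E\to TE$ such that, for every measurement, the relative entropy between the outcome distributions of $\rho_{TCE}$ and $\mathcal R(\rho_{CE})$ is at most $I(T;C|E)$.

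The forger behaves honestly for the first $j-1$ documents. He then applies the recovery channel for the observed value of $F$ to $E_1$, reads $T$, and forwards it. Charlie's decision is a binary measurement on $TC$. Averaging over $F$ and using the joint convexity and monotonicity of $d$, we find

$$
I(T_j;C|E_1F)\ge d(1-\delta\|\epsilon). \tag{B2}
$$

For infinite dimensions, first apply truncation channels to $C$ and $E_1$ that act as the identity on growing finite-dimensional subspaces. Both terms of $I(T;C|E_1)=I(T;CE_1)-I(T;E_1)$ are finite. They converge by data processing and lower semicontinuity. The truncation of $E_1$ can be made part of the attack. The truncation of $C$ changes the acceptance probabilities by a vanishing amount, uniformly in $\mathcal R$. So Eq. (B2) holds in the limit.

Equations (B1) and (B2) give Eq. (9). ∎

## APPENDIX C: BOUND FOR FRESH PROTOCOLS

We use the laboratories of Appendix B. Let $E$ contain the lost light and a coherent copy of $F$. At the end of distribution, the state $|\psi\rangle_{ACE}$ is pure.

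### 1. Comparison with a separable state

We compare the channel with an entanglement-breaking one, following the method of Christandl and Müller-Hermes [24]. Let $\mathcal L$ be the pure-loss channel. Let $\mathcal M$ be the measure-and-prepare channel with Kraus operators $M_\alpha=\pi^{-1/2}|\sqrt\eta\,\alpha\rangle\langle\alpha|$.

**Lemma 2.** The map $(1-\eta)^{-1}\mathcal M-\mathcal L$ is completely positive.

*Proof.* The functions $\phi_i(\alpha)=\sqrt{(1-\eta)/\pi}\,\langle i|\sqrt{1-\eta}\,\alpha\rangle$ are orthonormal in $L^2(\mathbb C)$. The Kraus operator of $\mathcal L$ for the loss of $i$ photons is

$$
B_i=\int\frac{d^2\alpha}\pi\,\langle i|\sqrt{1-\eta}\,\alpha\rangle\,|\sqrt\eta\,\alpha\rangle\langle\alpha|
=\frac1{\sqrt{1-\eta}}\int d^2\alpha\,\phi_i(\alpha)M_\alpha.
$$

For any vectors $x,y$ of the mode and a reference system, Bessel's inequality gives

$$
\sum_i|\langle y|B_i|x\rangle|^2\le\frac1{1-\eta}\int d^2\alpha\,|\langle y|M_\alpha|x\rangle|^2.
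$$

This is the claimed complete positivity. ∎

The initial maximally entangled state is at most $2^{K_0}$ times its dephased version. If we dephase it and replace every use of $\mathcal L$ by $\mathcal M$, the protocol produces a separable state $\sigma_{AC}$. Consequently,

$$
\psi_{AC}\le\Lambda\sigma_{AC},\qquad\Lambda=2^{K_0}(1-\eta)^{-N}. \tag{C1}
$$

### 2. A chain rule for forging probabilities

Equation (10) follows from Eq. (C1) and the next lemma. Its proof uses complex interpolation in the manner of Ref. [23].

**Lemma 3.** Let $\psi_{ACE}$ be pure, with $\psi_{AC}\le\Lambda\sigma_{AC}$ for a separable state $\sigma$. Let $T=(T_1,\dots,T_\ell)$ and $W=(W_1,\dots,W_\ell)$ be the outcomes of finite projective measurements $\{P_t\}$ on $A$ and $\{P'_w\}$ on $C$. Suppose that, for each $j$:

- $\chi_j(T_j,W_j)=1$ with probability at least $1-\delta$;
- every measurement on $E$, chosen according to $W_{<j}$, yields a value $t_j$ with $\chi_j(t_j,W_j)=1$ with probability at most $\epsilon<1-\delta$.

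Then $\ell\,d(1-\delta\|\epsilon)\le\log\Lambda$.

*Proof.* We may assume that $E$ is finite-dimensional. Projecting $E$ onto a finite-dimensional subspace of weight $p'$ and renormalizing replaces $\Lambda$ and $\epsilon$ by $\Lambda/p'$ and $\epsilon/p'$. The distribution of $(T,W)$ converges as $p'\to1$.

*Step 1: Dual operators.* Put $|\psi_{tw}\rangle=(P_t\otimes P'_w)|\psi\rangle$. Let $\rho_{w_{\le j}}$ be the subnormalized state of $E$ for the outcomes $w_{\le j}$, with $\rho_{w_{<1}}=\rho_E$. Fix $\lambda\ge1$ and define the payoffs

$$
\pi_j(t_j,w_j)=\lambda^{\chi_j(t_j,w_j)},\qquad\pi(t,w)=\prod_j\pi_j(t_j,w_j).
$$

The forger's expected payoff for document $j$ is at most $1+(\lambda-1)\epsilon$. Fix any larger number $\bar\pi$.

For positive operators $O_t$, the maximum of $\sum_t\mathrm{Tr}\,\Pi_tO_t$ over measurements $\{\Pi_t\}$ equals the minimum of $\mathrm{Tr}\,\Gamma$ subject to $\Gamma\ge O_t$ for all $t$ [25]. Hence there are positive definite operators $\Gamma_{w_{<j}}$ such that

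$$
\sum_{w_j}\pi_j(t_j,w_j)\rho_{w_{\le j}}\le\Gamma_{w_{<j}}\ \text{ for all }t_j,\qquad
\sum_{w_{<j}}\mathrm{Tr}\,\Gamma_{w_{<j}}\le\bar\pi. \tag{C2}
$$

Taking powers on supports, define for complex $z$

$$
J_w(z)=\Gamma_{w_{<1}}^{-z/2}\,\rho_{w_{<2}}^{z/2}\,\Gamma_{w_{<2}}^{-z/2}\cdots\rho_{w_{<\ell}}^{z/2}\,\Gamma_{w_{<\ell}}^{-z/2},
$$

$$
|\Omega(z)\rangle=\sum_{t,w}\pi(t,w)^{z/2}J_w(z)|\psi_{tw}\rangle,\qquad
\varphi(z)=\langle\psi|\rho_E^{z/2}|\Omega(z)\rangle.
$$

The function $\varphi$ is entire and bounded on the strip $0\le\mathrm{Re}\,z\le1$. The vectors $\psi_{tw}$ lie in orthogonal subspaces of $AC$, so

$$
\varphi(z)=\sum_{t,w}\pi(t,w)^{z/2}\langle\psi_{tw}|\rho_E^{z/2}J_w(z)|\psi_{tw}\rangle. \tag{C3}
$$

On $\mathrm{Re}\,z=0$, all factors are contractions, and $|\varphi|\le1$. The support projector of each $\rho_{w_{<j}}$ fixes $\psi_{tw}$, so $\varphi(0)=1$.

*Step 2: Overlap with product vectors.* Let $\mathrm{Re}\,z=1$. For every $t$,

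$$
\sum_w\pi(t,w)J_w\rho_wJ_w^\dagger\le\mathbb 1. \tag{C4}
$$

To see this, first sum over $w_\ell$. By Eq. (C2), the innermost operator is at most $\Gamma_{w_{<\ell}}$. Conjugation by $\Gamma_{w_{<\ell}}^{-z/2}$ turns this into $\mathbb 1$, and conjugation by $\rho_{w_{<\ell}}^{z/2}$ turns that into $\rho_{w_{<\ell}}$. Repeating for $w_{\ell-1},\dots,w_1$ gives Eq. (C4).

Take unit vectors $x\in A$, $y\in C$ and $e\in E$. Put

$$
p_{tw}=\big\|\langle e|J_w|\psi_{tw}\rangle\big\|^2,\qquad
p_w=\sum_tp_{tw}=\langle e|J_w\rho_wJ_w^\dagger|e\rangle.
$$

Omit the terms with $p_w=0$. The Cauchy–Schwarz inequality and Eq. (C4) give

$$
\begin{aligned}
|\langle x,y,e|\Omega\rangle|^2
&\le\Big(\sum_{t,w}\|P_tx\|\,\|P'_wy\|\sqrt{\pi(t,w)p_{tw}}\Big)^2\\
&\le\Big(\sum_t\|P_tx\|^2\sum_w\pi(t,w)p_w\Big)\Big(\sum_w\|P'_wy\|^2\sum_t\frac{p_{tw}}{p_w}\Big)\le1.
\end{aligned}
$$

Maximizing over $e$ and averaging over the product vectors that make up $\sigma$, we obtain $\langle\Omega|\sigma_{AC}\otimes\mathbb 1|\Omega\rangle\le1$.

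*Step 3: The boundary $\mathrm{Re}\,z=1$.* Write the Schmidt decomposition $|\psi\rangle=\sum_i\sqrt{q_i}\,|\psi_i\rangle_{AC}|i\rangle_E$, and put $|\Omega_i\rangle=\langle i|\Omega\rangle$. Then

$$
|\varphi|^2\le\Big(\sum_iq_i|\langle\psi_i|\Omega_i\rangle|\Big)^2
\le\sum_iq_i|\langle\psi_i|\Omega_i\rangle|^2
\le\langle\Omega|\psi_{AC}\otimes\mathbb 1|\Omega\rangle\le\Lambda.
$$

*Step 4: Interpolation.* Hadamard's three-lines theorem gives $|\varphi(z)|\le\Lambda^{z/2}$ for real $z\in[0,1]$. Since $\varphi(0)=1$, it follows that $2\,\mathrm{Re}\,\varphi'(0)\le\ln\Lambda$. Differentiating Eq. (C3), we find

$$
2\varphi'(0)=\mathbb E\ln\pi(T,W)+\sum_{j=1}^\ell\sum_{w_{<j}}\mathrm{Tr}\,\rho_{w_{<j}}\big(\ln\rho_{w_{<j}}-\ln\Gamma_{w_{<j}}\big).
$$

The first term is at least $\ell(1-\delta)\ln\lambda$. For each $j$, the inner sum is the relative entropy between a normalized block-diagonal state and an operator of trace at most $\bar\pi$. It is therefore at least $-\ln\bar\pi$. Letting $\bar\pi$ decrease to $1+(\lambda-1)\epsilon$, we obtain

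$$
\ell\big\{(1-\delta)\log\lambda-\log[1+(\lambda-1)\epsilon]\big\}\le\log\Lambda.
$$

The supremum of the braces over $\lambda\ge1$ is $d(1-\delta\|\epsilon)$. ∎

## APPENDIX D: MODEL OF THE HONEST CHANNEL

Under pure loss, $\hat c-g\hat a^\dagger$ annihilates the shared state, so $\hat v$ is in the vacuum. With excess noise, Eq. (7) shows that the residuals $r_i$ are independent centered Gaussians of variance $V$. In a test round, $\omega$ is a circular Gaussian with $\mathbb E|\omega|^2=1+\xi/2$. Hence $\mathbb EZ=G\xi/(2+\xi/2)\le G\xi/2$.

With the choices (11), each of the following seven statements fails with probability at most $\epsilon_0$. The tail bounds used are standard [20].

1. Sifting succeeds. We choose $N$ and $p$ to ensure this.
2. All $|Y_i|\le x_{\max}$. We choose $x_{\max}$ large enough, and it does not enter Eq. (3).
3. The average test value is at most $z_0$, by Hoeffding's inequality.
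4. $\|r\|\le\sqrt{nV}(1+s)$, by Gaussian concentration.
5. $\|r\|^2\ge nV(1-\sqrt2\,s)$, by the bound $\Pr[\chi_n^2\le n-2\sqrt{nt}]\le e^{-t}$.
6. For all $S$ of size $M$, we have $\|r_S\|\le\sqrt{nV}\big(\sqrt\nu+\sqrt{2h(\nu)\ln2+s^2}\big)$. This follows from Gaussian concentration and a union bound over at most $2^{nh(\nu)}$ sets.
7. No wrong candidate in Alice's list, defined below, has Charlie's syndrome.

Alice lists the points of $\Delta\mathbb Z^n$ within distance $\sqrt n[\sqrt V(1+s)+\Delta/2]$ of $gX$. By statement 4, the list contains $Y$. The disjoint cubes of side $\Delta$ around these points lie in a ball of radius $\sqrt n\,R_0$, where $R_0=\sqrt V(1+s)+\Delta$. This ball has volume at most $(2\pi eR_0^2)^{n/2}$. The list therefore has at most $\epsilon_02^L$ elements, and statement 7 holds when the syndrome is a two-universal hash.

Statements 4 and 7 give $\tilde Y=Y$. Statements 5 and 6 give $\tau(r)\ge\varrho+\Delta/2$, so the noise check passes. The link thus produces equal keys, except with probability $7\epsilon_0$.
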